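\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newcounter{thm} \numberwithin{thm}{section}
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}

\baselineskip=17pt

\title{Littlewood's problem for sets without long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponential sum of a set of $N$ integers with no $k$-term arithmetic progression has $L^1$-norm at least $N^{c/(k\log k)}$, and that the exponent must decay like a power of $k$. The case $k=3$ answers a question of Burgin and Mao. The lower bound comes from a Hardy inequality for arbitrary spectra, in which each frequency is weighted according to the number of progressions centred at it.
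\end{abstract}
\maketitle

\section{Introduction}

To a finite, non-empty set $A\subseteq\ZZ^r$ and complex numbers $(u_a)_{a\in A}$ we attach the exponential sums\footnote{Here $e(z)=e^{2\pi iz}$, and $\|F\|_1$ is the norm in $L^1([0,1]^r)$. A $k$-term progression has non-zero common difference. The letters $c$ and $C$ denote positive absolute constants, not always the same.}
\[F(t)=\sum_{a\in A}u_ae(a\cdot t),\qquad F_A(t)=\sum_{a\in A}e(a\cdot t).\]
The norm $\|F_A\|_1$ never exceeds $|A|^{1/2}$, and it is of order $\log|A|$ when $A$ is an arithmetic progression. Littlewood predicted that the logarithm is the smallest possible order. This was confirmed by Konyagin \cite{Konyagin} and by McGehee, Pigno and Smith \cite{MPS}, the latter by way of the following extension of Hardy's inequality.

\begin{Theorem}[McGehee--Pigno--Smith]\label{MPS}
If $A=\{a_1<\ldots<a_N\}\subseteq\ZZ$, then
\[\sum_{j=1}^N\frac{|u_{a_j}|}{j}\leq C\|F\|_1.\]
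\end{Theorem}

The inverse problem asks how much larger the norm must be when $A$ does not resemble a progression. Petridis \cite{Petridis} and Hanson \cite{Hanson} measured the lack of resemblance by dimension, and Hanson gained a logarithm for each dimension of a suitably structured set. Bloom and Green \cite{BG} showed that large sets with $\|F_A\|_1\leq K\log|A|$ contain progressions of any prescribed length. Alsalem \cite{Alsalem1,Alsalem2} has since proved that such sets are signed sums of $O_K(1)$ progressions up to a small error, and that progressions minimize the norm exactly.

Much less is known in the long range between $\log|A|$ and a power of $|A|$. Burgin and Mao \cite{BM} proved that a large set with $\|F_A\|_1\leq\exp((\log|A|)^c)$ contains a $3$-term progression. They asked \cite[Section 3]{BM} whether, for every $\eps>0$, there are large sets with no $3$-term progression and $\|F_A\|_1\leq|A|^\eps$. Their proof, like that of Bloom and Green, passes from a small norm to a large additive energy and then applies a density theorem. No improvement in the density theorems can carry this route to a power of $|A|$, since the progression-free sets of Behrend \cite{Behrend} have energy $|A|^{3-o(1)}$.

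Our first theorem answers the question in the negative, for progressions of every length. Let $T_k(A)$ count the pairs $(a,d)$, with $d=0$ allowed, such that $a,a+d,\ldots,a+(k-1)d\in A$.

\begin{Theorem}\label{main}
Let $k\geq3$, let $A\subseteq\ZZ^r$, and suppose $|u_a|\geq1$ for all $a\in A$. Then
\[T_k(A)\geq|A|^2\,\|F\|_1^{-Ck\log k}.\]
In particular, if $A$ contains no $k$-term progression, then
\[\|F\|_1\geq|A|^{1/(Ck\log k)}.\]
\end{Theorem}

There is no density hypothesis, and nothing depends on $r$. Combined with Theorem \ref{MPS}, this gives a dichotomy for Littlewood's problem inside any prescribed set of frequencies.

\begin{Corollary}\label{dichotomy}
Let $E\subseteq\ZZ$ be infinite, and let $\lambda_E(N)$ be the infimum of $\|F_A\|_1$ over the $N$-element subsets of $E$. If $E$ contains arbitrarily long progressions, then $\lambda_E(N)\asymp\log N$ for $N\geq2$. Otherwise there is a $\delta>0$ such that $\lambda_E(N)\geq N^\delta$ for all $N$.
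\end{Corollary}

For example, the squares contain no $4$-term progression by the theorem of Fermat and Euler, and for $m\geq3$ the positive $m$'th powers contain no $3$-term progression \cite{DM}. Hence
\[\int_0^1\Big|\sum_{n\in S}e(n^mt)\Big|dt\geq|S|^c\]
for every $m\geq2$ and every finite set $S$ of positive integers, however sparse. For $m\geq3$ the bound obtained in \cite{BM} is $\exp((\log|S|)^c)$. For $m=2$, a positive answer to Rudin's $\Lambda(p)$ problem \cite{Rudin} would give the order $|S|^{1/2}$. In the same way, $\|F_A\|_1\geq|A|^c$ for every set of lattice points in convex position, in any dimension.

Theorem \ref{main} counts progressions, but we can also say where they lie. For $k\geq1$ and $a\in A$, put
\[\rho_k(a)=|\{d\in\ZZ^r:a+jd\in A\text{ for all }|j|\leq k\}|.\]
Thus $1\leq\rho_k(a)\leq|A|$, and $\rho_k(a)=1$ exactly when $a$ is not the centre of a $(2k+1)$-term progression in $A$. In the setting of Theorem \ref{MPS} we have $\rho_k(a_j)\leq2j-1$, and $\rho_k(a_j)$ may be far smaller. At some cost, it can take the place of $j$ in Hardy's inequality.

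\begin{Theorem}\label{hardy}
For $k\geq1$ and $0<\eps\leq1/2$ there is a positive $q\leq\eps^{-C\log(2k)}$ such that, for all $A\subseteq\ZZ^r$ and all complex coefficients $u_a$,
\[\sum_{a\in A}\frac{|u_a|^q}{\rho_k(a)}\leq|A|^\eps\,\|F\|_1^q.\]
\end{Theorem}

In particular, at most $\tau|A|^\eps\|F_A\|_1^q$ points of $A$ have $\rho_k(a)\leq\tau$. This is an inverse theorem for the whole subpolynomial range. If $k$ is fixed and $\|F_A\|_1=|A|^{o(1)}$, then \emph{all but $|A|^{o(1)}$ points of $A$ are centres of $(2k+1)$-term progressions in $A$}. More generally, the $j$'th smallest value of $\rho_k$ is then at least $j|A|^{-o(1)}$, while for an interval it is of order $j$.

The factor $|A|^\eps$ cannot be dropped when $k\geq2$. Indeed, the Riesz product $\prod_{i=1}^r(1+\cos2\pi t_i)$ has norm $1$, and makes the left-hand side equal to $(1+2^{1-q})^r$. For convex spectra in Euclidean space, inequalities weighted by the continuous analogue of $\rho_1$ have been studied by Bampouras and Perfekt \cite{Bampouras,BP}.

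We turn to the dependence on $k$ in Theorem \ref{main}. Considerations of dimension point to the box $\{1,\ldots,k-1\}^r$ as the most economical way to avoid $k$-term progressions. Its norm is $|A|^{(1+o(1))\log\log k/\log k}$ as $k\to\infty$. It turns out that one can do far better. Let
\[\gamma=\frac{\log2}{\log3}=0.6309\ldots.\]

\begin{Theorem}\label{example}
For every sufficiently large $N$ there is a set $A\subseteq\{1,\ldots,N\}$ with $|A|\geq N/2$ which contains no $\lceil8\log N\rceil$-term progression and satisfies
\[\|F_A\|_1\leq\exp\lr{C(\log N)^\gamma(\log\log N)^{1-\gamma}}.\]
\end{Theorem}

So a dense set with subpolynomial norm need not contain progressions of larger order than a random set does. Taking Cartesian powers of these examples, we find that the best exponent in Theorem \ref{main} is $k^{-\Theta(1)}$.

\begin{Theorem}\label{twoSided}
Let $k\geq3$, and let $\Lambda_k(N)$ be the infimum of $\|F_A\|_1$ over sets of $N$ integers with no $k$-term progression. If $N$ is sufficiently large in terms of $k$, then
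\[\frac{c}{k\log k}\leq\frac{\log\Lambda_k(N)}{\log N}\leq C\lr{\frac{\log k}{k}}^{1-\gamma}.\]
\end{Theorem}

We do not determine the correct power of $k$, nor the best exponent when $k=3$.

The lower bounds use no density theorem. We draw independent points $\theta_j$, $0<|j|\leq k$, with density proportional to $|F|$, and compare $Y=\sum\theta_j$ with $Z=\sum j\theta_j$. If many points of $A$ are centres of few progressions, there is an event on which $Z$ is well spread while the law of $Y$ has many large Fourier coefficients. On the other hand, if $Z$ is well spread then $Y$ cannot concentrate on a translate of a small approximate group. The $L^2$-flattening method of Bourgain and Gamburd \cite{BourgainGamburd} then limits the number of large coefficients. An earlier result in a related spirit is due to Croot \cite{Croot}, who found $3$-term progressions over finite fields from control of the $\ell^{1/3}$ quasi-norm of the Fourier transform.

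\section{Sets with small norm and no long progression}

Our examples are polynomials in random periodic signs. Given distinct primes $p_1,\ldots,p_n$ in an interval $(P,2P]$, let $\phi_i:\ZZ\to\{-1,1\}$ have period $p_i$, with all the values on residue classes chosen uniformly and independently. We use two properties of these functions.

First, consider a progression with difference $d$ and at most $P$ terms. If $p_i\mid d$, then $\phi_i$ is constant along it. If $p_i\nmid d$, then the terms are distinct modulo $p_i$, so the values of $\phi_i$ along it are independent.

Second, the Fourier coefficients of $\phi_i$ modulo $p_i$ have absolute sum at most $p_i^{1/2}$, by Parseval's identity and the Cauchy--Schwarz inequality. Expanding into translates of the Dirichlet kernel, we get
\begin{equation}\label{monomial}
\int_0^1\Big|\sum_{x=1}^Ne(xt)\prod_{i\in I}\phi_i(x)\Big|dt\ll(2P)^{|I|/2}\log N
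\end{equation}
for $N\geq2$ and every $I\subseteq\{1,\ldots,n\}$.

We therefore want a sign-valued polynomial of low degree which stays unpredictable when many of its variables are frozen. The one below is the iterated function of Ambainis \cite{Ambainis}. The gap between its degree and the number of variables needed to determine it was exploited in \cite{OSTWZ}, and the use of iteration to produce such gaps goes back at least to Nisan and Wigderson \cite{NW}. Part (3) is a robust form of that gap.

\begin{Lemma}\label{sort}
For each $h\geq0$ there is a multilinear polynomial $g_h$ in $4^h$ variables such that
\begin{enumerate}
\item $g_h(z)\in\{-1,1\}$ whenever all $z_i\in\{-1,1\}$,
\item $g_h$ has degree $2^h$, and its coefficients have absolute sum at most $2^{2^h-1}$, and
\item $|g_h(z)|\leq3^{-h}\sum_i|z_i|$ whenever all $z_i\in[-1,1]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let
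\[g(z)=\tfrac12\big(z_1(z_3+z_4)+z_2(z_3-z_4)\big).\]
At a point of $\{-1,1\}^4$ exactly one of $z_3\pm z_4$ is non-zero, so $g=\pm1$ there. By multilinearity, $|g|\leq1$ on $[-1,1]^4$. We claim that $|g(z)|\leq\frac13\sum|z_i|$ on this cube. Within each orthant, the functions $\frac13\sum|z_i|\pm g(z)$ are affine in each variable, so it suffices to check the points of $\{-1,0,1\}^4$. With at most one non-zero coordinate we have $g=0$, with two we have $|g|\leq1/2$, and with three or more we have $|g|\leq1$. This proves the claim.

Now put $g_0(z)=z$ and $g_{h+1}=g(g_h,g_h,g_h,g_h)$, where the four copies of $g_h$ are evaluated on disjoint sets of variables. This doubles the degree, and turns a bound $W$ for the absolute sum of the coefficients into $2W^2$. Since $|g_h|\leq1$ on the solid cube, all three properties follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
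Let $h$ be the least positive integer with $h3^h\geq2\log N$, and set $n=4^h$, $P=5^h$ and $k=\lceil8\log N\rceil$. For large $N$ there are $n$ primes in $(P,2P]$, and $k\leq P$. Define
\[\chi(x)=g_h(\phi_1(x),\ldots,\phi_n(x))\in\{-1,1\}.\]

Fix a progression $x,x+d,\ldots,x+(k-1)d$ in $\{1,\ldots,N\}$. The number of $p_i$ dividing $d$ is at most $\log N/\log P\leq3^h/2$. Condition on the corresponding functions $\phi_i$. The signs $\chi(x+jd)$ are then independent. By multilinearity, each has mean $g_h(z)$, where $z_i=\phi_i(x)$ if $p_i\mid d$ and $z_i=0$ otherwise. Lemma \ref{sort} gives $|g_h(z)|\leq1/2$, so $\chi$ is constant on the progression with probability at most $2(3/4)^k$.

There are at most $N^2$ progressions, and $8\log(4/3)>2$. Hence, for large $N$, some choice of the $\phi_i$ makes $\chi$ non-constant on all of them. Let $A$ be a largest level set of $\chi$ in $\{1,\ldots,N\}$. On this interval $1_A=(1\pm\chi)/2$, so (\ref{monomial}) and Lemma \ref{sort} give
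\[\|F_A\|_1\ll\big(2\sqrt{2P}\big)^{2^h}\log N=\exp(O(h2^h)).\]
Finally, $h2^h=(h3^h)^\gamma h^{1-\gamma}\ll(\log N)^\gamma(\log\log N)^{1-\gamma}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{twoSided}]
Since $\Lambda_k(N)\leq N^{1/2}$, we may take $k$ large. Theorem \ref{example}, applied to an interval of length $\lfloor e^{k/8}\rfloor$, gives a set $A_0$ with no $k$-term progression such that
\[|A_0|=n,\qquad\|F_{A_0}\|_1=n^\beta,\qquad0\leq\beta\ll(\log k/k)^{1-\gamma}.\]
Choose $m$ with $n^{m-1}\leq N<n^m$, and let $A'$ consist of the first $N$ points of $A_0^m$ in lexicographic order. Every progression has a non-constant coordinate, so $A'$ has no $k$-term progression. The base $n$ expansion of $N$ splits $A'$ into at most $mn$ sets of the form $\{x\}\times A_0^i$ with $0\leq i<m$. Each has norm $n^{i\beta}\leq N^\beta$, so $\|F_{A'}\|_1\leq mnN^\beta$.

Let $A$ be the image of $A'$ under $x\mapsto\sum_ix_iQ^{i-1}$. If the integer $Q$ is large, this map annihilates no non-zero vector $x-y$ or $x-2y+z$ with $x,y,z\in A'$. Thus $|A|=N$, and $A$ has no $k$-term progression. Moreover,
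\[\|F_A\|_1=\int_0^1|F_{A'}(t,Qt,\ldots,Q^{m-1}t)|dt\longrightarrow\|F_{A'}\|_1\qquad(Q\to\infty).\]
Indeed, the averages along these curves converge to the average over the torus for every character, and hence for every continuous function. Therefore $\Lambda_k(N)\leq mnN^\beta$, which is $N^{\beta+o(1)}$ as $N\to\infty$.
\end{proof}

Theorem \ref{main} allows coefficients, and with them a linear polynomial in the $\phi_i$ already gives a strong example. When $\|F\|_1\leq(\log|A|)^{O(1)}$, the theorem supplies a progression of length $\gg\log|A|/(\log\log|A|)^2$. In this generality, that length cannot be improved by much more than squaring it.

\begin{Proposition}
For large $N$ there are a set $A\subseteq\{1,\ldots,N\}$ with $|A|\geq N/2$ and non-zero integers $(u_a)_{a\in A}$ such that $\|F\|_1\leq(\log N)^5$, while every progression in $A$ has $O((\log N)^2)$ terms.
\end{Proposition}

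\begin{proof}
Put $w=\lceil\log N\rceil$, $n=2w^2$ and $P=w^3$. Let $u_x=\sum_{i=1}^n\phi_i(x)$, and let $A$ be the set of $x\in\{1,\ldots,N\}$ with $u_x\neq0$. By (\ref{monomial}), $\|F\|_1\ll w^{9/2}$.

Fix a progression in $\{1,\ldots,N\}$ with $k=\lceil Cw^2\rceil\leq P$ terms. Condition on those $\phi_i$ for which $p_i$ divides its difference; there are at most $w$ of them. The values of $u$ along the progression are now independent. Each vanishes when a sum of $m$ independent signs, where $w^2\leq m\leq2w^2$, takes a prescribed value of the correct parity and of size at most $w$. This has probability at least $c/w$. So the progression lies in $A$ with probability at most $(1-c/w)^k\leq N^{-3}$, if $C$ is large enough.

Also $\PP(u_x=0)\ll1/w$ for each $x$. By a union bound and Markov's inequality, with probability $1-o(1)$ the set $A$ has no $k$-term progression and $|A|\geq N/2$.
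\end{proof}

\section{Lemmata}

In this section $\Gamma$ is a finite abelian group and $\mu$ is the uniform probability measure on $\Gamma$. Norms and convolutions are taken with respect to $\mu$, and $g^{*m}$ is the $m$-fold convolution of $g$. A \emph{density} is a function $g\geq0$ with $\int g\,d\mu=1$, and we write $g(S)=\int_Sg\,d\mu$. A \emph{$K$-approximate group} is a symmetric set $B$ containing $0$ such that $B+B$ is covered by at most $K$ translates of $B$.

We take one result from additive combinatorics.

\begin{Lemma}[Balog--Szemer\'edi--Gowers]\label{BSG}
Let $K\geq2$, and let $S\subseteq\Gamma$ be non-empty with $\|1_S*1_S\|_2^2\geq\mu(S)^3/K$. Then there are a $K^C$-approximate group $B$ and an element $y\in\Gamma$ such that
\[\mu(B)\leq K^C\mu(S),\qquad\mu(S\cap(B+y))\geq K^{-C}\mu(S).\]
\end{Lemma}

\begin{proof}
This is contained in \cite[Theorem 2.31]{TV}.
\end{proof}

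We need the version for densities, as in \cite{BourgainGamburd}. We include the standard deduction because our densities are not symmetric.

\begin{Lemma}\label{weighted}
There is an absolute constant $C_0\geq1$ with the following property. Let $K\geq2$, and let $g$ be a density with $\|g*g\|_2^2\geq\|g\|_2^2/K$. Then there are a $K^{C_0}$-approximate group $B$ and an element $y\in\Gamma$ such that
\[\mu(B)\leq K^{C_0}\|g\|_2^{-2},\qquad g(B+y)\geq K^{-C_0}.\]
\end{Lemma}

\begin{proof}
Put $R=\|g\|_2^2$ and $S=\{R/(64K)\leq g\leq8KR\}$. Write $g=g_1+g_2+g_3$, where $g_2=g1_S$, and $g_1$ and $g_3$ carry the smaller and the larger values respectively. Then $\|g_1\|_2^2\leq R/(64K)$ and $\|g_3\|_1\leq1/(8K)$. By Young's inequality, both $\|g_1*g\|_2$ and $\|g_3*g\|_2$ are at most $\frac18(R/K)^{1/2}$. Since
\[g*g\leq g_2*g_2+2(g_1+g_3)*g,\]
we obtain $\|g_2*g_2\|_2^2\geq R/(4K)$. Consequently
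\[\lr{\frac{64K}{R}}^3\geq\mu(S)^3\geq\|1_S*1_S\|_2^2\geq\frac{R}{4K(8KR)^4}.\]
Thus $\mu(S)$ is within a factor $K^{O(1)}$ of $1/R$, and Lemma \ref{BSG} applies with $K^{O(1)}$ in place of $K$. The resulting $B$ and $y$ have the required properties, because $g\geq R/(64K)$ on $S$.
\end{proof}

The last two lemmas share the following setting. Let $s\geq2$ be an integer, and let $J$ be a set of integers in $[-2^{s-1},2^{s-1})$. Let $(\theta_j)_{j\in J}$ be independent random elements of $\Gamma$, and put
\begin{equation}\label{YZ}
Y=\sum_{j\in J}\theta_j,\qquad Z=\sum_{j\in J}j\theta_j.
\end{equation}
Let $E$ be an event on which $Z$ is well spread, in the sense that for some $T>0$,
\begin{equation}\label{spread}
\PP(E\cap\{Z\in S\})\leq T\mu(S)\qquad\text{for all }S\subseteq\Gamma.
\end{equation}
The $\theta_j$ need not remain independent after conditioning on $E$. Even so, (\ref{spread}) passes to $Y$ in a weak form.

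\begin{Lemma}\label{nonconcentration}
If (\ref{spread}) holds, then for every $K$-approximate group $B$ and every $y\in\Gamma$,
\[\PP(E\cap\{Y\in B+y\})\leq(s+1)K^3\,(T\mu(B))^{1/(s+1)}.\]
\end{Lemma}

\begin{proof}
We expand the coefficients of $Z$ in binary, a device used by Bukh \cite{Bukh} for sums of dilates. Let $\sigma_0=\cdots=\sigma_{s-2}=1$ and $\sigma_{s-1}=-1$. Each $j\in J$ can be written as $j=\sum_{i=0}^{s-1}\sigma_i2^i\beta_i(j)$ with $\beta_i(j)\in\{0,1\}$. Hence
\begin{equation}\label{binary}
Z=\sum_{i=0}^{s-1}\sigma_i2^iY_i,\qquad\text{where }Y_i=\sum_{j\in J}\beta_i(j)\theta_j.
\end{equation}
For each $i$, the variables $Y_i$ and $Y-Y_i$ are independent. Let $\delta>0$ be a parameter, and put
\[V_i=\{v\in\Gamma:\PP(Y-Y_i\in B+y-v)\geq\delta\}.\]
Conditioning on $Y_i$ gives
\begin{equation}\label{unpopular}
\PP(Y\in B+y,\ Y_i\notin V_i)\leq\delta.
\end{equation}
Choose a maximal family of points $v\in V_i$ for which the sets $B+y-v$ are pairwise disjoint. It has at most $1/\delta$ members, since each of these sets contains $Y-Y_i$ with probability at least $\delta$. By maximality, $V_i$ is covered by at most $1/\delta$ translates of $B-B=B+B$.

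Next let
\[B_n=\Big\{\sum_{i=0}^{n-1}2^iw_i:w_0,\ldots,w_{n-1}\in B+B\Big\},\qquad B_0=\{0\}.\]
Writing $2\cdot W=\{2w:w\in W\}$, we have $B_{n+1}=B+B+2\cdot B_n$. So if $B_n\subseteq B+W$, then $B_{n+1}\subseteq B+B+B+B+2\cdot W$. The fourfold sumset of $B$ is covered by at most $K^3$ translates of $B$. By induction, $B_s$ is covered by at most $K^{3s}$ translates of $B$.

Since $B+B$ is symmetric, it follows that the set $S=\{\sum_i\sigma_i2^iv_i:v_i\in V_i\}$ satisfies $\mu(S)\leq\delta^{-s}K^{3s}\mu(B)$. By (\ref{binary}), $Z\in S$ whenever $Y_i\in V_i$ for all $i$. Thus (\ref{spread}) and (\ref{unpopular}) give
\[\PP(E\cap\{Y\in B+y\})\leq s\delta+\delta^{-s}K^{3s}T\mu(B).\]
Take $\delta=(K^{3s}T\mu(B))^{1/(s+1)}$.
\end{proof}

We can now flatten the conditional law of $Y$. With $C_0$ as in Lemma \ref{weighted}, set
\begin{equation}\label{Ldef}
L=C_0(4s+5).
\end{equation}

\begin{Lemma}\label{flattening}
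Suppose that (\ref{spread}) holds and $\PP(E)\geq\eta>0$. Let $\nu$ be the density of $Y$ conditioned on $E$. Let $\ell\geq1$ be an integer, and put $\alpha=(1-1/L)^\ell$. Then
\[\big\|\nu^{*2^\ell}\big\|_2^2\ll_s\eta^{-\ell}\,T^{1-\alpha}\,\|\nu\|_2^{2\alpha}.\]
\end{Lemma}

\begin{proof}
Write $R_m=\|\nu^{*m}\|_2^2$. Fix $m\geq1$ and put $K=2R_m/R_{2m}$, so that $K\geq2$ by Young's inequality. Apply Lemma \ref{weighted} to $\nu^{*m}$. We get a $K^{C_0}$-approximate group $B$ with $\mu(B)\leq K^{C_0}/R_m$, a translate of which has $\nu^{*m}$-measure at least $K^{-C_0}$. Since $\nu^{*m}$ is an average of translates of $\nu$, there is also a $y$ with $\nu(B+y)\geq K^{-C_0}$. By Lemma \ref{nonconcentration},
\[\eta K^{-C_0}\leq(s+1)K^{3C_0}\lr{\frac{TK^{C_0}}{R_m}}^{1/(s+1)}.\]
Raising this to the power $s+1$, we find
\[R_m\leq U\lr{\frac{R_m}{R_{2m}}}^L,\qquad\text{where }U=2^L\lr{\frac{s+1}{\eta}}^{s+1}T.\]
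Equivalently, $R_{2m}/U\leq(R_m/U)^{1-1/L}$. Using this for $m=1,2,4,\ldots,2^{\ell-1}$ gives $R_{2^\ell}\leq U^{1-\alpha}R_1^\alpha$. The lemma follows, since $\eta\leq1$ and $(s+1)(1-\alpha)\leq(s+1)\ell/L\leq\ell$.
\end{proof}

\section{Progressions in sets with small norm}

Theorems \ref{main} and \ref{hardy} lie at the two ends of a single family of inequalities.

\begin{Proposition}\label{MainProp}
Let $k$ and $\ell$ be positive integers. Let $s$ be the least integer with $2^{s-1}>k$, define $L$ by (\ref{Ldef}), and put
\[\alpha=(1-1/L)^\ell,\qquad q=2^{\ell+3}k.\]
Then for every $r$, every finite non-empty $A\subseteq\ZZ^r$ and all complex coefficients $u_a$,
\begin{equation}\label{master}
\sum_{a\in A}\frac{|u_a|^q}{\rho_k(a)^{1-\alpha}}\leq|A|^\alpha\,\|F\|_1^q.
\end{equation}
\end{Proposition}

\begin{proof}
Implied constants in this proof depend only on $k$ and $\ell$. Write $N=|A|$. By homogeneity we may assume $\|F\|_1=1$, so that $|u_a|\leq1$. For $0<\sigma\leq1$ and $\tau\geq1$, let
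\[X=\{a\in A:|u_a|\geq\sigma,\ \rho_k(a)\leq\tau\}.\]
The main task is to prove that
\begin{equation}\label{weak}
|X|\ll\sigma^{-q}\tau^{1-\alpha}N^\alpha.
\end{equation}
We may assume that $X$ is non-empty.

We first pass to a finite group. Let $p>4\max_{a\in A}\|a\|_\infty$ be a prime, and let $\Gamma=(p^{-1}\ZZ/\ZZ)^r$. Take $p$ so large that the Riemann sum $M=\int_\Gamma|F|\,d\mu$ lies in $[1/2,2]$. Let $f$ be the restriction of $F/M$ to $\Gamma$, so that $|f|$ is a density. For $x\in(\ZZ/p\ZZ)^r$, write
\[\hat f(x)=\int_\Gamma f(t)e(-x\cdot t)\,d\mu(t).\]
Reduction modulo $p$ is injective on $A$, and we identify $A$ with its image. Then $\hat f(a)=u_a/M$ for $a\in A$, and $\hat f$ vanishes elsewhere. Also $|\hat f|\leq1$, and hence $\|f\|_2^2\leq N$.

Let $J=\{j\in\ZZ:0<|j|\leq k\}$. If $a,a',a''\in A$ and $a-2a'+a''$ vanishes modulo $p$, then it vanishes in $\ZZ^r$. Reduction therefore creates no new progressions in $A$, and so
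\begin{equation}\label{few}
\sum_{d\in(\ZZ/p\ZZ)^r}\ \prod_{j\in J}|\hat f(a+jd)|\leq\rho_k(a)\leq\tau\qquad(a\in X).
\end{equation}

Now let $(\theta_j)_{j\in J}$ be independent random elements of $\Gamma$ with density $|f|$. Define $Y$ and $Z$ by (\ref{YZ}), and put $\omega=\prod_{j\in J}f(\theta_j)/|f(\theta_j)|$. By independence,
\begin{equation}\label{identity}
\prod_{j\in J}\hat f(a+jd)=\EE\big[\omega\,e(-a\cdot Y)\,e(-d\cdot Z)\big].
\end{equation}
Set
\[\eta=\tfrac12(\sigma/2)^{2k},\qquad T=\tau/\eta,\qquad H=\{z\in\Gamma:\PP(Z=z)>T/|\Gamma|\},\]
and let $E$ be the event that $Z\notin H$. Then (\ref{spread}) holds, and $\mu(H)\leq1/T$.

We claim that the popular values $z\in H$ contribute little to (\ref{identity}) when $a\in X$ and $d=0$. By Fourier inversion, $1_H(z)=\sum_dc_de(-d\cdot z)$ with $|c_d|\leq\mu(H)$. So (\ref{few}) and (\ref{identity}) give, for $a\in X$,
\[\big|\EE\big[\omega\,e(-a\cdot Y)1_H(Z)\big]\big|=\Big|\sum_dc_d\prod_{j\in J}\hat f(a+jd)\Big|\leq\frac\tau T=\eta.\]
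On the other hand, $|\EE[\omega\,e(-a\cdot Y)]|=|\hat f(a)|^{2k}\geq2\eta$. Subtracting, we obtain
\begin{equation}\label{large}
\big|\EE\big[\omega1_E\,e(-a\cdot Y)\big]\big|\geq\eta\qquad(a\in X).
\end{equation}
In particular $\PP(E)\geq\eta$.

Let $\nu$ be the density of $Y$ conditioned on $E$. The unconditioned density of $Y$ is $|f|^{*2k}$, so $\nu\leq\eta^{-1}|f|^{*2k}$. Young's inequality then gives $\|\nu\|_2^2\leq\eta^{-2}\|f\|_2^2\leq\eta^{-2}N$. Define
\[\psi(y)=|\Gamma|\,\EE\big[\omega1_E1_{\{Y=y\}}\big].\]
Then $|\psi|\leq\nu$ pointwise, and (\ref{large}) says that $|\hat\psi|\geq\eta$ on $X$. By Parseval's identity and Lemma \ref{flattening},
\[\eta^{2^{\ell+1}}|X|\leq\big\|\psi^{*2^\ell}\big\|_2^2\leq\big\|\nu^{*2^\ell}\big\|_2^2\ll\eta^{-\ell}\lr{\frac\tau\eta}^{1-\alpha}\lr{\frac N{\eta^2}}^\alpha\leq\eta^{-\ell-2}\tau^{1-\alpha}N^\alpha.\]
Since $2^{\ell+1}+\ell+2\leq2^{\ell+2}$ and $\eta^{-2^{\ell+2}}\ll\sigma^{-q}$, this proves (\ref{weak}).

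It remains to deduce (\ref{master}). The points with $|u_a|<1/N$ contribute at most $1$ to its left-hand side. The others fall into $O((\log2N)^2)$ classes on which $\sigma\leq|u_a|\leq2\sigma$ and $\tau/2\leq\rho_k(a)\leq\tau$. By (\ref{weak}), each class contributes $O(N^\alpha)$. Therefore
\begin{equation}\label{withLogs}
\sum_{a\in A}\frac{|u_a|^q}{\rho_k(a)^{1-\alpha}}\ll N^\alpha(\log2N)^2.
\end{equation}
The implied constant does not depend on $r$, so we may apply (\ref{withLogs}) to the tensor power $F(t_1)\cdots F(t_n)$. This has norm $1$, and its frequencies form the set $A^n\subseteq\ZZ^{rn}$. Its coefficient at $(a_1,\ldots,a_n)$ is $\prod_iu_{a_i}$, and the value of $\rho_k$ there, computed in $A^n$, is $\prod_i\rho_k(a_i)$. Thus
\[\Big(\sum_{a\in A}\frac{|u_a|^q}{\rho_k(a)^{1-\alpha}}\Big)^n\ll N^{\alpha n}(n\log2N)^2.\]
Taking $n$'th roots and letting $n\to\infty$ gives (\ref{master}).
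\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N=|A|$, and take $\ell=1$ in Proposition \ref{MainProp}. Then $1-\alpha=1/L$ and $q=16k$. We have $\sum_a\rho_k(a)\leq T_k(A)$, and the function $x\mapsto x^{-1/L}$ is convex and decreasing. Hence
\[N\lr{\frac{T_k(A)}N}^{-1/L}\leq\sum_{a\in A}\rho_k(a)^{-1/L}\leq N^{1-1/L}\|F\|_1^{16k}.\]
This rearranges to $T_k(A)\geq N^2\|F\|_1^{-16kL}$. The first assertion follows, because $L\ll\log k$ and $\|F\|_1\geq\max_a|u_a|\geq1$. If $A$ has no $k$-term progression then $T_k(A)=N$, which gives the second.
\end{proof}

This also establishes Corollary \ref{dichotomy} and the lower bound in Theorem \ref{twoSided}.

\begin{proof}[Proof of Theorem \ref{hardy}]
Take $\ell=\lceil L\log(1/\eps)\rceil$ in Proposition \ref{MainProp}. Then $\alpha\leq e^{-\ell/L}\leq\eps$. As $\rho_k(a)^{1-\alpha}\leq\rho_k(a)$, the desired inequality follows from (\ref{master}). Finally, $L\ll\log(2k)$ and $\eps\leq1/2$, so
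\[q=2^{\ell+3}k\leq16k\,\eps^{-L\log2}\leq\eps^{-C\log(2k)}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alsalem1} A. E. Alsalem, \emph{A proof of the inverse and strong Littlewood conjectures}, arXiv:2612.03970.

\bibitem{Alsalem2} A. E. Alsalem, \emph{The strong Littlewood conjecture for every $N$ and a simpler inverse theorem}, arXiv:2612.39753.

\bibitem{Ambainis} A. Ambainis, \emph{Polynomial degree vs.\ quantum query complexity}, J. Comput. System Sci. 72 (2006), 220--238.

\bibitem{Bampouras} K. Bampouras, \emph{Nehari's theorem and Hardy's inequality for Paley--Wiener spaces}, arXiv:2504.05986.

\bibitem{BP} K. Bampouras and K.-M. Perfekt, \emph{Boundary-weighted Fourier inequalities for convex domains}, arXiv:2608.19806.

\bibitem{Behrend} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

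\bibitem{BG} T. F. Bloom and B. Green, \emph{Remarks on the inverse Littlewood conjecture}, Q. J. Math. 77 (2026), 541--552.

\bibitem{BourgainGamburd} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$}, Ann. of Math. 167 (2008), 625--642.

\bibitem{Bukh} B. Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. 17 (2008), 627--639.

\bibitem{BM} A. Burgin and J. Mao, \emph{Remarks on the geometry of sets in $\ZZ^d$ with small Fourier $L^1$ norm}, arXiv:2609.26619.

\bibitem{Croot} E. Croot, \emph{On the decay of the Fourier transform and three term arithmetic progressions}, arXiv:math/0607209.

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. 490 (1997), 81--100.

\bibitem{Hanson} B. Hanson, \emph{Littlewood's problem for sets with multidimensional structure}, arXiv:2003.01561.

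\bibitem{Konyagin} S. V. Konyagin, \emph{On a problem of Littlewood}, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 243--265.

\bibitem{MPS} O. C. McGehee, L. Pigno and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. 113 (1981), 613--618.

\bibitem{NW} N. Nisan and A. Wigderson, \emph{On rank vs.\ communication complexity}, Combinatorica 15 (1995), 557--565.

\bibitem{OSTWZ} R. O'Donnell, X. Sun, L.-Y. Tan, J. Wright and Y. Zhao, \emph{A composition theorem for parity kill number}, arXiv:1312.2143.

\bibitem{Petridis} G. Petridis, \emph{The $L^1$-norm of exponential sums in $\ZZ^d$}, arXiv:1110.2014.

\bibitem{Rudin} W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
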